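\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\UW}{\mathfrak{U}(\mathcal{W}_l)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
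\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\er}{\overrightarrow{e}}
\newcommand{\el}{\overleftarrow{e}}

\title{Rectangular $W$-algebras as truncated affine Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the kernel of the homomorphism from the completed affine Yangian of $\hat{\fsl}_n$ to the current algebra of the rectangular $W$-algebra of type $(l^n)$.
The homomorphism is surjective at all levels but one, and at these levels its kernel is topologically generated by two explicit elements.
This is an affine analog of the theorem of Ragoucy-Sorba and Brundan-Kleshchev.
The proof uses the Gauss decomposition of the Miura operator, regarded as an infinite matrix.
It also constructs the homomorphism and the coproduct for $n=2$.
\end{abstract}

\section{Introduction}

Finite $W$-algebras of type A are quotients of shifted Yangians.
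For a nilpotent element with $n$ Jordan blocks of size $l$, one takes the Yangian $Y(\gl_n)$ and sets the RTT generators $T_{i,j}^{(r)}$ with $r>l$ equal to zero \cite{RS,BK}.
In this paper we prove the corresponding statement for affine $W$-algebras.

Let $\mathcal{W}_l$ be the $W$-algebra of $\gl_N$, $N=ln$, at level $k$ for the partition $(l^n)$, normalized as in \cite{KU}, and let $\UW$ be its current algebra.
Let $Y=Y_{\hbar,\ve}(\hat{\fsl}_n)$ be the affine Yangian and $c\in Y$ the canonical central element of $\hat{\fsl}_n$.
Suppose $k+N=-\ve/\hbar$ and put $\alpha=k+N-n$.
For $n\geq 3$, Ueda \cite{U1} found a homomorphism from the completion $Y_\comp$ to $\UW$.
Kodera-Ueda \cite{KU} rebuilt it, up to a twist, from the coproduct \cite{Gu,GNW} and the evaluation map \cite{Gu,K2}.
Their main theorem says that the resulting map $\Phi_l$ is compatible with parabolic induction, and is surjective if $\alpha\neq0$.
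It does not describe the kernel.
That problem is raised, for the evaluation map $\Phi_1$ as well, in the introduction of \cite{U2}.
The case $n=2$ is also left open in \cite{KU}, for lack of a coproduct and an evaluation map.

We write the Miura operator of $\mathcal{W}_l$ as a $\bbZ\times\bbZ$ matrix $\cT(u)$ and take its Gauss decomposition $\cT(u)=\cF(u)\cD(u)\cE(u)$.
For $\alpha\neq0$ we construct a matrix $T(u)=1+\sum_{r\geq1}T^{(r)}u^{-r}$ over $Y_\comp$ by explicit recursions in the Drinfeld generators (Definition~\ref{dfn:T}).
It does not depend on $l$.

\begin{thm}[Theorems~\ref{thm:Phi}, \ref{thm:main}, \ref{thm:coproduct}]\label{thm:intro}
Let $n\geq2$, $l\geq1$ and $k+N=-\ve/\hbar$.
\begin{enumerate}
\item[\rm(i)]
There is an algebra homomorphism $\Phi_l\colon Y_\comp\to\UW$ which sends the Drinfeld currents to $\cE_{i,i+1}(u)$, $\cF_{i+1,i}(u)$ and $\cD_{i+1}(u)\cD_i(u)^{-1}$.
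The algebra $Y$ has a coproduct, also for $n=2$, and $\Phi_l$ intertwines it with parabolic induction.
For $n\geq3$, $\Phi_l$ is the map of \cite{KU}.
\item[\rm(ii)]
The map $\Phi_l$ is surjective if and only if $\alpha\neq0$.
\item[\rm(iii)]
If $\alpha\neq0$, then $\Phi_l$ induces an isomorphism
\[
	Y_\comp\Big/\overline{\big(c-l\alpha,\ T_{1,1}^{(l+1)}\big)}\ \cong\ \UW,
\]
where the bar denotes the closure of the two-sided ideal.
\item[\rm(iv)]
If $\alpha\neq0$, the kernel of the restriction of $\Phi_l$ to $Y$ is generated by $c-l\alpha$.
\end{enumerate}
\end{thm}

Thus we obtain a presentation of $\UW$ at every level where $\Phi_l$ is surjective, including the critical level.
Part (iv) has no counterpart in finite type.
It shows that the truncation can be seen only after completion.
For example, the evaluation map is injective on $Y/(c-\alpha)$.

Let us comment on earlier work.
The Gauss decomposition is the basic tool of \cite{BK}.
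In the $q$-deformed setting, Negu\c{t} \cite{Ne1,Ne2} constructed elements $W_{ij}^{(r)}$, indexed by $(i,j)\in\bbZ^2/(n,n)\bbZ$, in a completion of the quantum toroidal algebra, and defined a deformed rectangular $W$-algebra by killing those with $r>l$.
Our matrix $T(u)$ is modeled on these elements.
Gaiotto-Rap\v{c}\'ak-Zhou \cite{GRZ} treat Miura operators as intertwiners, and for $n\neq2$ they embed the affine Yangian, with localized parameters, in the mode algebra of the matrix extended $\mathcal{W}_\infty$-algebra.
Corollary~\ref{cor:faithful} is a version of this embedding for the completed algebra.
For $n=2$ they construct an algebra with a coproduct and conjecture that it is the affine Yangian.
Ueda \cite{U2} computed the images of the currents with $1\leq i\leq n-1$ when $l=1$ and $n\geq3$; part (i) gives all the images for all $l$.
We do not treat non-rectangular nilpotent elements or the super case, and we do not determine the image and kernel at $\alpha=0$.

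Sections~\ref{sec:W} and \ref{sec:Gauss} introduce the Miura matrix and its Gauss decomposition.
We recall the affine Yangian in Section~\ref{sec:Y} and construct $\Phi_l$ in Section~\ref{sec:Phi}.
Section~\ref{sec:T} defines $T(u)$, Section~\ref{sec:kernel} determines the kernel, and Section~\ref{sec:coproduct} deals with the coproduct.
One computation is postponed to Appendix~\ref{sec:app}.

\section*{Notations for parameters}

We fix $n\geq2$.
After rescaling the generators of $Y$ we may assume $\hbar=-1$, so that $\ve=\alpha+n$.
From now on $\alpha$ is the only parameter, and it stays fixed when $l$ varies.
The symbol $\equiv$ means congruence modulo $n$, and $\delta(P)$ is $1$ if $P$ is true and $0$ otherwise.
Rational functions of $u$ are expanded at $u=\infty$, and $A^{(r)}$ is the coefficient of $u^{-r}$ in a series $A(u)$.

\section{Rectangular $W$-algebras and the Miura matrix}\label{sec:W}

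For a $\bbZ$-graded algebra $A$ and $m\geq0$, put
\[
	M_m(A)=A/AA_{>m},\qquad A_\comp=\bigoplus_{d\in\bbZ}\varprojlim_m M_m(A)_d .
\]
This is the standard degree-wise completion.
It acts on each $M_m(A)$.
A sum of elements of a fixed degree converges if its terms have right factors whose degrees tend to $+\infty$.

Let $\sE_{a,b}$ $(1\leq a,b\leq n)$ be the matrix units of $\gl_n$.
We set $\sE_{a+pn,b+qn}=\sE_{a,b}t^{q-p}\in\gl_n[t^{\pm1}]$.
We identify $\sE_{i,j}$ with the $\bbZ\times\bbZ$ matrix having $1$ at the places $(i+pn,j+pn)$, $p\in\bbZ$, and $0$ elsewhere.
The algebra $U(\hat{\gl}_n^\alpha)$ has generators $\sE_{a,b}(m)$ of degree $m$ and relations
\[
	[\sE_{a,b}(m),\sE_{a',b'}(m')]=[\sE_{a,b},\sE_{a',b'}](m+m')+m\delta_{m+m',0}(\alpha\delta_{ab'}\delta_{ba'}+\delta_{ab}\delta_{a'b'}).
\]
Put $U_l=U(\hat{\gl}_n^\alpha)^{\otimes l}$, and indicate the $s$-th tensor factor by $[s]$.
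Let $A^{[s]}(z)$ be the $n\times n$ matrix with entries $\sum_m\sE^{[s]}_{a,b}(m)z^{-m-1}$, and let $\tau=-\alpha\partial_z$.
Define $W_{a,b}^{(r)}(m)$ by
\begin{equation}\label{eq:Miura}
	(\tau+A^{[1]}(z))\cdots(\tau+A^{[l]}(z))=\sum_{r=0}^l\tau^{l-r}\Big(\sum_{m\in\bbZ}W_{a,b}^{(r)}(m)z^{-m-r}\Big)_{1\leq a,b\leq n}.
\end{equation}
We use the following facts, for which see \cite{AM} and \cite[Sections~3 and 4]{KU}.
The current algebra $\UW$ is graded and degree-wise complete.
The Miura map is an injective graded homomorphism $\UW\to(U_l)_\comp$.
The elements $W_{a,b}^{(r)}(m)$ with $1\leq r\leq l$ belong to $\UW$ and generate it topologically.

For $1\leq a,b\leq n$ and $p,q\in\bbZ$, put
\[
	L^{[s]}_{a+pn,b+qn}=\sE^{[s]}_{a,b}(q-p)+\delta_{ab}\delta_{pq}(l-s-p)\alpha.
\]
Each $L=L^{[s]}$ satisfies $L_{i+n,j+n}=L_{i,j}-\alpha\delta_{ij}$ and, for all $i,j,a,b\in\bbZ$,
\begin{equation}\label{eq:LL}
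	[L_{i,j},L_{a,b}]=\delta(j\equiv a)L_{i,b+j-a}-\delta(i\equiv b)L_{a+i-b,j}+\delta(i\equiv j)\,\delta_{j-i,a-b}\,\frac{j-i}{n}.
\end{equation}
The \emph{Miura matrix} is
\[
	\cT(u)=(1+u^{-1}L^{[1]})\cdots(1+u^{-1}L^{[l]}).
\]
Its entries converge because different tensor factors commute.
It satisfies
\begin{equation}\label{eq:period}
	\cT_{i+n,j+n}(u)=(1-\alpha u^{-1})^l\,\cT_{i,j}(u-\alpha).
\end{equation}

\begin{lem}\label{lem:TW}
For $1\leq a,b\leq n$ and $m\in\bbZ$, we have
\[
	u^l\,\cT_{a,b+mn}(u)=\sum_{r=0}^l\Big(\prod_{s=r}^{l-1}(u+s\alpha)\Big)W_{a,b}^{(r)}(m).
\]
In particular, the elements $\cT_{i,j}^{(r)}$ belong to $\UW$ and generate it topologically.
\end{lem}

\begin{proof}
Multiply (\ref{eq:Miura}) on the left by $z^l$.
The left-hand side becomes the ordered product of the operators $z\tau+(l-s)\alpha+zA^{[s]}(z)$.
Let $\tau$ act on $\bbC^n[z^{\pm1}]$ as $uz^{-1}-\alpha\partial_z$, and give the number $a+pn$ to $z^p$ times the $a$-th basis vector.
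Then the $s$-th operator has the matrix $u+L^{[s]}$.
Now compare the $(a,b+mn)$-entries.
\end{proof}

\section{Gauss decomposition}\label{sec:Gauss}

There is a unique factorization $\cT(u)=\cF(u)\cD(u)\cE(u)$, that is,
\[
	\cT_{i,j}(u)=\sum_{b\leq\min(i,j)}\cF_{i,b}(u)\cD_b(u)\cE_{b,j}(u),
\]
where $\cF$ is lower unitriangular, $\cD$ is diagonal, $\cE$ is upper unitriangular, all three have constant term $1$, and their entries have the same degrees as those of $\cT$.
Indeed, the coefficient of $u^{-r}$ in this equation expresses the $r$-th coefficients through the earlier ones.
The sums converge in $\UW$, since $\deg\cE_{b,j}\to+\infty$ as $b\to-\infty$.
We put
\[
	\cE_i=\cE_{i,i+1},\qquad \cF_i=\cF_{i+1,i},\qquad \cH_i=\cD_{i+1}\cD_i^{-1},\qquad e_i=\cT^{(1)}_{i,i+1}=\cE_i^{(1)}.
\]
By uniqueness, $\cD$ satisfies (\ref{eq:period}), while $\cE$ and $\cF$ satisfy it without the scalar factor.
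The anti-involution $\omega\colon L^{[s]}_{i,j}\mapsto L^{[l+1-s]}_{j,i}$ of $(U_l)_\comp$ sends $\cT_{i,j}$ to $\cT_{j,i}$.
Hence it fixes $\cD_i$ and exchanges $\cE_{i,j}$ with $\cF_{j,i}$.

For $a\in\bbZ$, set
\[
	J_a=\cD_a^{(2)}-\tfrac12(\cD_a^{(1)})^2=\cT_{a,a}^{(2)}-\tfrac12(\cT_{a,a}^{(1)})^2-\sum_{b<a}\cT_{a,b}^{(1)}\cT_{b,a}^{(1)}.
\]
With $a$ fixed, put $\pi_i=\delta(i\equiv a)$ and $\nu_i=\lfloor(i-a)/n\rfloor$.
Let $\Gamma$ be the diagonal matrix with entries
\[
	\gamma_i=\pi_i\big(u+\tfrac12-\alpha\nu_i\big)-\nu_i,
\]
and let $P^+$, $P^-$ be the strictly upper and lower triangular parts of the matrix $P_{i,j}=(\pi_j-\pi_i)\cT_{i,j}^{(1)}$.
Derivations are applied to matrices entry by entry.

\begin{prop}\label{prop:Lax}
We have
\begin{align}
	\ad(\cT^{(1)}_{a,b})\,\cT&=\sE_{b,a}\cT-\cT\sE_{b,a}\qquad(a\not\equiv b),\label{eq:cov}\\
	\ad(J_a)\,\cT&=\Gamma\cT-\cT\Gamma+P^-\cT+\cT P^+.\label{eq:Lax}
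\end{align}
\end{prop}

\begin{proof}
For one factor, (\ref{eq:cov}) is (\ref{eq:LL}).
It holds for the product by the Leibniz rule.
We prove (\ref{eq:Lax}) in Appendix~\ref{sec:app}.
\end{proof}

\begin{cor}
For $i<j$ and any $a$, we have
\begin{align}
	[\cE_{i,j},e_a]&=\delta(j\equiv a)\cE_{i,j+1}-\delta(i\equiv a+1)(\cE_{i-1,j}-\cE_{i-1}\cE_{i,j})-\delta(i\equiv a)\cE_i\cE_{i,j},\label{eq:Ee}\\
	[\cD_i,e_a]&=\cD_i\big(\delta(i\equiv a)\cE_i-\delta(i\equiv a+1)\cE_{i-1}\big),\label{eq:De}\\
	[e_a,\cF_i]&=\delta(i\equiv a)(1-\cH_i),\label{eq:Fe}\\
	\ad(J_a)\,\cD&=0,\qquad\ad(J_a)\,\cE=\Gamma\cE-\cE\Gamma+\cE P^+.\label{eq:JE}
\end{align}
\end{cor}

\begin{proof}
For an inner derivation $\partial$, the strictly lower, diagonal and strictly upper matrices $\partial\cF,\partial\cD,\partial\cE$ are determined by
\[
	\partial\cT=(\partial\cF)\cD\cE+\cF(\partial\cD)\cE+\cF\cD(\partial\cE).
\]
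To see this, look at the lowest power of $u^{-1}$ in the difference of two solutions.
So it suffices to exhibit a solution.

For $\partial=\ad(J_a)$, the formulas (\ref{eq:JE}) together with $\partial\cF=\Gamma\cF-\cF\Gamma+P^-\cF$ give one, by (\ref{eq:Lax}).

For $\partial=[\,\cdot\,,e_a]$, we have $\partial\cT=\cT X-X\cT$ with $X=\sE_{a+1,a}$.
Write $\cE X\cE^{-1}=X+X_0+X_+$ with $X_0$ diagonal and $X_+$ strictly upper triangular.
The $i$-th entry of $X_0$ is $\delta(i\equiv a)\cE_i-\delta(i\equiv a+1)\cE_{i-1}$.
A solution is
\[
	\partial\cF=\cF\cD X\cD^{-1}-X\cF,\qquad\partial\cD=\cD X_0,\qquad\partial\cE=X_+\cE=\cE X-X\cE-X_0\cE.
\]
Its entries give (\ref{eq:Ee})--(\ref{eq:Fe}).
\end{proof}

\section{Affine Yangians}\label{sec:Y}

We use a presentation which is uniform in $n\geq2$.
Put $a_{ij}=2\delta(i\equiv j)-\delta(i\equiv j+1)-\delta(i\equiv j-1)$ and
\[
	\phi_0(w)=\frac{w-1}{w+1},\qquad\phi_1(w)=\frac{w}{w-1},\qquad\phi_{-1}(w)=\frac{w+1}{w},\qquad\phi_d(w)=1\quad(|d|\geq2).
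\]
Let $g_{ij}(w)=\prod_{s\in\bbZ}\phi_{j+sn-i}(w-s\alpha)$.
Let $g^+_{ij}$ and $g^-_{ij}$ be the products of the numerators and of the denominators, without cancellation.

\begin{dfn}
The affine Yangian $Y$ has generators $e_i[p]$, $f_i[p]$, $h_i[p]$, where $i\in\bbZ$ and $p\in\bbC[x]$.
They are linear in $p$, and $e_{i+n}[p(x)]=e_i[p(x+\alpha)]$, with the same rule for $f$ and $h$.
We write $e_{i,r}=e_i[x^r]$, $e_i=e_{i,0}$, and similarly for $f$ and $h$.
The Drinfeld currents are
\[
	E_i(u)=e_i[(u-x)^{-1}],\qquad F_i(u)=f_i[(u-x)^{-1}],\qquad H_i(u)=1-h_i[(u-x)^{-1}].
\]
Let $\er_{ij}$ and $\el_{ij}$ be the linear maps sending $x^ry^s$ to $e_{i,r}e_{j,s}$ and to $e_{j,s}e_{i,r}$.
The relations are the following, together with their images under the anti-involution $\omega$ which exchanges $e_i[p]$ with $f_i[p]$ and fixes $h_i[p]$.
\begin{enumerate}
\item[(Y1)] $[h_{i,r},h_{j,s}]=0$ and $[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s}$ for $0\leq i,j<n$.
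\item[(Y2)] $H_i(u)\,e_j[p]\,H_i(u)^{-1}=e_j[g_{ij}(u-x)p]$.
\item[(Y3)] $\er_{ij}[g^-_{ij}(x-y)q]=\el_{ij}[g^+_{ij}(x-y)q]$ for $q\in\bbC[x,y]$.
\item[(Y4)] For $i\not\equiv j$ and $\mu=1-a_{ij}$, the linear map $x_1^{r_1}\cdots x_\mu^{r_\mu}y^s\mapsto\ad(e_{i,r_1})\cdots\ad(e_{i,r_\mu})e_{j,s}$ vanishes on polynomials symmetric in $x_1,\ldots,x_\mu$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{rem:presentation}
(i) For $n\geq3$ this is \cite[Definition~6.1]{KU} with $\hbar=-1$ and $\ve=\alpha+n$.
The generators $X^+_{i,r}$, $X^-_{i,r}$, $H_{i,r}$ used there are $e_i[p]$, $f_i[p]$, $h_i[p]$ with $p=(x+i/2)^r$ and $0\leq i<n$.

(ii) For $n=2$, use $p=(x-i\alpha/2)^r$ instead.
Then both $g_{01}$ and $g_{10}$ become
\[
	\frac{(w-\ve_1)(w-\ve_2)}{(w+\ve_1)(w+\ve_2)},\qquad\ve_1=\frac{\alpha}{2},\quad\ve_2=-1-\frac{\alpha}{2}.
\]
So $Y$ is the usual two-parameter affine Yangian of type $A_1^{(1)}$ (see \cite{K1}).
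In particular, $\alpha$ and $-2-\alpha$ give isomorphic algebras.
\end{rem}

The elements $e_i,f_i$ define a homomorphism $U(\hat{\fsl}_n)\to Y$, and $c=\sum_{i=0}^{n-1}h_{i,0}$ is central.
We grade $Y$ by $\deg e_i[p]=-\deg f_i[p]=\delta(i\equiv0)$ and $\deg h_i[p]=0$.
Put $\tilde h_i=h_{i,1}+\frac12h_{i,0}^2$.
Since $[\tilde h_i,e_{i,r}]=2e_{i,r+1}$, the elements $e_i,f_i,\tilde h_i$ $(0\leq i<n)$ generate $Y$.

\section{Affine Yangians and rectangular $W$-algebras}\label{sec:Phi}

\begin{thm}\label{thm:Phi}
For every $n\geq2$ and $\alpha\in\bbC$, there is a graded homomorphism $\Phi_l\colon Y_\comp\to\UW$ such that
\[
	E_i(u)\mapsto\cE_i(u),\qquad F_i(u)\mapsto\cF_i(u),\qquad H_i(u)\mapsto\cH_i(u).
\]
It satisfies $\Phi_l(c)=l\alpha$, $\Phi_l(\tilde h_i)=J_i-J_{i+1}$ and $\Phi_l\circ\omega=\omega\circ\Phi_l$.
\end{thm}

\begin{proof}
In this proof $e_i[p]$, $f_i[p]$, $h_i[p]$ denote the elements of $\UW$ defined by the proposed formulas.
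They obey the rule for $i\mapsto i+n$ by (\ref{eq:period}).
The $(i,i+1)$-entry of (\ref{eq:JE}) gives
\begin{equation}\label{eq:Je}
	[J_a,e_a[p]]=e_a[(x+\tfrac12)p],\qquad[J_a,e_{a-1}[p]]=e_{a-1}[(\tfrac12-x)p],
\end{equation}
and $[J_a,e_i[p]]=0$ for $i\not\equiv a,a-1$.
Since $\omega(J_a)=J_a$, the same formulas hold for $f$ with the opposite sign.

\medskip\noindent$\bullet$ Relation (Y2).
Apply polynomials in $\ad(J_a)$ to (\ref{eq:De}).
As $J_a$ commutes with $\cD$, we get $[\cD_i,e_i[p]]=\cD_i\,e_i[p/(u-x)]$ and $[\cD_i,e_{i-1}[p]]=-\cD_i\,e_{i-1}[p/(u-x)]$.
That is,
\[
	\cD_i\,e_i[p]\,\cD_i^{-1}=e_i\Big[\frac{u-x}{u-x-1}\,p\Big],\qquad
	\cD_i\,e_{i-1}[p]\,\cD_i^{-1}=e_{i-1}\Big[\frac{u-x}{u-x+1}\,p\Big].
\]
Likewise $\cD_i$ commutes with $e_j[p]$ for $j\not\equiv i,i-1$.
This gives (Y2).
Applying $\omega$, we see that conjugation by $\cD_i$ acts on $f_j[p]$ by the inverse factors.

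\medskip\noindent$\bullet$ Relation (Y1).
Let $C$ be the linear map $x^ry^s\mapsto[e_{i,r},f_{j,s}]$.
By (\ref{eq:Fe}) we have $C[y^s]=\delta_{ij}h_{i,s}$, which commutes with $J_i$.
On the other hand, $\ad(J_i)C[q]=C[(x-\beta(y))q]$ for a polynomial $\beta$, and $\beta(y)=y$ if $i=j$.
Hence $C$ vanishes on the ideal generated by $x-\beta(y)$.
This proves the second relation.
For $i=j$, conjugation by any $\cD_b(u)$ multiplies $q$ by a series of the form $\psi(x)/\psi(y)$, so it fixes $C[q]$.
Thus $\cD_b(u)$ commutes with all $h_{j,s}$.
The first relation follows, and so does $\omega(\cH_i)=\cH_i$.

\medskip\noindent$\bullet$ Relation (Y4), and (Y3) for $j=i$.
Conjugation by $\cH_i(u)$ multiplies the polynomial in (Y4) by $g_{ij}(u-y)\prod_b\phi_0(u-x_b)$.
The first factor is invertible, and the coefficients of the second generate the ring of symmetric polynomials.
So it suffices to show $\ad(e_i)^{1-a_{ij}}e_{j,s}=0$.
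The element $e_{j,s}$ is killed by $\ad(f_i)$ and has weight $a_{ij}$ for $\ad(h_{i,0})$.
It is a convergent sum of products of at most $s+1$ entries of the $L$'s, so a power of $\ad(e_i)$ kills it.
The claim follows from the representation theory of $\fsl_2$.

For $j=i$, (Y3) says that $\er_{ii}[(x-y+1)q]=0$ for symmetric $q$.
The same conjugation reduces this to $q=1$.
That case is the coefficient of $u^{-2}$ in $[\cE_i,e_i]=-\cE_i^2$, an instance of (\ref{eq:Ee}).

\medskip\noindent$\bullet$ Relation (Y3) for $j\not\equiv i$.
If $a_{ij}=0$, it coincides with (Y4).
Otherwise we may assume $j=i+1$, by symmetry and periodicity.
By (\ref{eq:Je}), the operator $\mathsf{w}=1-\ad(J_{i+1})$ acts on $\er_{ij}[q]$ and $\el_{ij}[q]$ by multiplying $q$ by $x-y$.
Put $B=\cE_{i,i+2}$ and $B'=\delta_{n,2}(\cE_{i-1,i+1}-\cE_{i-1}\cE_i)$.
Then (\ref{eq:Ee}) reads
\begin{equation}\label{eq:BB}
	\cE_ie_{i+1}-e_{i+1}\cE_i=B-B'.
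\end{equation}
We use (\ref{eq:JE}) with $a=i+1$.
Here $\gamma_i=1$ and $\gamma_{i+2}=0$, and for $n=2$ also $\gamma_{i-1}-\gamma_{i+1}=\alpha+1$.
We obtain
\[
	\mathsf{w}B=\cE_ie_{i+1},\qquad(\mathsf{w}+\alpha)B'=-\delta_{n,2}\,e_{i+1}\cE_i.
\]
Apply $\mathsf{w}$ to (\ref{eq:BB}) if $n\geq3$, and $\mathsf{w}(\mathsf{w}+\alpha)$ if $n=2$.
With $w=x-y$ and $q=(u-x)^{-1}$, the results are respectively
\[
	\er_{ij}[(w-1)q]=\el_{ij}[wq],\qquad\er_{ij}[(w-1)(w+\alpha)q]=\el_{ij}[w(w+\alpha+1)q].
\]
This is (Y3) for $q\in\bbC[x]$.
Applying powers of $\mathsf{w}$ gives it for all $q$.

\medskip
The remaining relations follow by applying $\omega$.
The homomorphism is graded, so it extends to $Y_\comp$.
Finally, $\Phi_l(h_{i,0})=\cD_i^{(1)}-\cD_{i+1}^{(1)}$ and (\ref{eq:period}) give $\Phi_l(c)=l\alpha$.
The coefficient of $u^{-2}$ in $\cD_{i+1}=\cH_i\cD_i$ gives $\Phi_l(\tilde h_i)$.
\end{proof}

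\section{The matrix $T(u)$}\label{sec:T}

In this section we assume $\alpha\neq0$.
Then for each $A(u)\in u^{-2}Y[[u^{-1}]]$ there is a unique $B(u)\in u^{-1}Y[[u^{-1}]]$ with $B(u-\alpha)-B(u)=A(u)$.

\begin{dfn}\label{dfn:T}
Define $E_{i,j}(u)\in u^{-1}Y[[u^{-1}]]$ for $i<j$ by $E_{i,i+1}=E_i$, the periodicity $E_{i+n,j+n}(u)=E_{i,j}(u-\alpha)$, and the recursions
\begin{align}
	E_{i,j+1}&=[E_{i,j},e_j]&&(j\not\equiv i,\ i-1),\label{eq:a}\\
	E_{i,j+1}-E_{i-1,j}&=[E_{i,j},e_j]-E_{i-1}E_{i,j}&&(j\equiv i-1),\label{eq:b}\\
	2E_{i,j+1}&=[E_{i,j}-E_{i+1,j+1},e_j]+E_i(E_{i,j}+E_{i+1,j+1})&&(j\equiv i).\label{eq:c}
\end{align}
Put $F_{j,i}=\omega(E_{i,j})$ and $E_{i,i}=F_{i,i}=1$.
Define $D_i(u)\in1+u^{-1}Y[[u^{-1}]]$ by
\begin{equation}\label{eq:D}
	D_{i+1}(u)=H_i(u)D_i(u),\qquad D_{i+n}(u)=(1-\alpha u^{-1})^{c/\alpha}D_i(u-\alpha).
\end{equation}
Finally, put
\[
	T_{i,j}(u)=\sum_{b\leq\min(i,j)}F_{i,b}(u)D_b(u)E_{b,j}(u)\ \in\ Y_\comp[[u^{-1}]].
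\]
\end{dfn}

The sum of (\ref{eq:b}) over $1\leq i\leq n$, with $j+1=i+mn$, prescribes $E_{0,mn}(u-\alpha)-E_{0,mn}(u)$.
We shall see in Lemma~\ref{lem:symbol} that the prescribed series has no $u^{-1}$ term, so that (\ref{eq:b}) has a unique solution.
Similarly, (\ref{eq:D}) amounts to
\[
	D_0(u-\alpha)=\Pi(u)D_0(u),\qquad\Pi(u)=(1-\alpha u^{-1})^{-c/\alpha}H_{n-1}(u)\cdots H_0(u)=1+O(u^{-2}),
\]
which has a unique solution.
Note that
\begin{equation}\label{eq:Tperiod}
	T_{i+n,j+n}(u)=(1-\alpha u^{-1})^{c/\alpha}\,T_{i,j}(u-\alpha).
\end{equation}
By (\ref{eq:Ee}) and (\ref{eq:period}), the series $\cE_{i,j}$ and $\cD_i$ solve the same equations with $c=l\alpha$.
By uniqueness,
\begin{equation}\label{eq:PhiT}
	\Phi_l(E)=\cE,\qquad\Phi_l(D)=\cD,\qquad\Phi_l(F)=\cF,\qquad\Phi_l(T)=\cT.
\end{equation}

Let $Y^{\leq r}$ be the filtration of $Y$ in which $e_{i,r}$, $f_{i,r}$, $h_{i,r}$ have degree $r$.
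Put $R=\bbC[t^{\pm1},v]$.
By Kassel's theorem \cite{Ka}, the universal central extension of $\fsl_n\otimes R$ is
\[
	\ft=(\fsl_n\otimes R)\oplus\Omega^1_R/dR,\qquad[X\otimes a,X'\otimes b]=[X,X']\otimes ab+\tr(XX')\,b\,da.
\]
The space $\Omega_R^1/dR$ is spanned by $t^{-1}dt$ and the forms $t^{m-1}v^r\,dt$ with $m\in\bbZ$, $r\geq1$.
We grade $\ft$ by the degree in $v$.
The next lemma is known for $n\geq3$ (see \cite{GRW}).
We recall the argument of \cite{MRY} in order to cover $n=2$.

\begin{lem}\label{lem:classical}
There is a surjective graded homomorphism $U(\ft)\to\gr Y$ sending $\sE_{i,i+1}v^r$ and $\sE_{i+1,i}v^r$ to the classes of $e_{i,r}$ and $f_{i,r}$.
\end{lem}

\begin{proof}
Let $\fs$ be the Lie algebra with generators $e_{i,r},f_{i,r},h_{i,r}$ $(0\leq i<n)$ and the relations (Y1),
\[
	[h_{i,r},e_{j,s}]=a_{ij}e_{j,r+s},\qquad[e_{i,r},e_{i,s}]=0,\qquad\ad(e_{i,0})^{1-a_{ij}}e_{j,s}=0\quad(i\neq j),
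\]
and their images under $\omega$.
These relations hold in $\gr Y$, so $U(\fs)$ maps onto $\gr Y$.
Also $\fs$ maps onto $\fsl_n\otimes R$; call the kernel $\mathfrak{k}$.

The algebra $\fs$ is graded by the affine root lattice, and each nonzero weight is positive or negative.
The operators $\ad(e_{i,0})$, $\ad(f_{i,0})$ are locally nilpotent, so the weights of $\fs$ and of $\mathfrak{k}$ are stable under the affine Weyl group.
A positive weight which is not a multiple of the null root can be moved to a multiple of a simple root, by reflections which decrease the height.
The weight spaces for nonzero multiples of the simple roots are spanned by the $e_{i,r}$ and $f_{i,r}$, and they inject into $\fsl_n\otimes R$.
Hence all weights of $\mathfrak{k}$ are multiples of the null root.
Since $\mathfrak{k}$ is an ideal, it commutes with all $e_{i,r},f_{i,r}$, and is central.
As $\fs$ is perfect, it is a quotient of $\ft$.
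The quotient map has the stated values, because these are eigenvectors of $\ad(h_{i,0})$ with nonzero eigenvalues.
\end{proof}

We denote elements of $\ft$ and their images in $\gr Y$ by the same letters; for example $c=t^{-1}dt$.
Let $Z\subset\gr Y$ be the central subalgebra generated by $\Omega^1_R/dR$.
For $i\not\equiv j$ and $m\in\bbZ$, put
\[
	\xi_{i,j}(u)=\frac{\sE_{i,j}}{u-v},\qquad\eta_{i,m}(u)=[\xi_{i,i+mn-1}(u),\sE_{i-1,i}],\qquad\sigma_m(u)=\frac{t^{m-1}\,dt}{u-v}.
\]
Modulo the center, $\eta_{i,m}$ equals $(\sE_{i,i+mn}-\sE_{i-1,i-1+mn})/(u-v)$.
The formula for the bracket gives
\begin{equation}\label{eq:eta}
	\sum_{i=1}^n\eta_{i,m}=-\sigma_m.
\end{equation}

We say that $A(u)$ has \emph{order $d$} if $A^{(r)}\in Y^{\leq r+d}$ for all $r$.
Its \emph{symbol} is then the series of the classes of $A^{(r)}$ in $\gr_{r+d}Y$.
Orders add under products.
If $B(u)$ has order $0$ and symbol $\bar B$, then $B(u-\alpha)-B(u)$ has order $-1$ and symbol $-\alpha\,d\bar B/du$.
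Conversely, if $B(u-\alpha)-B(u)$ has order $-1$ and $B^{(0)}=0$, then $B$ has order $0$.

\begin{lem}\label{lem:symbol}
The series $E_{i,j}$ are well defined.
There are series $\zeta_m\in u^{-1}Z[[u^{-1}]]$ $(m\geq1)$ and $\zeta\in1+u^{-1}Z[[u^{-1}]]$ with the following properties, where $\zeta_0=1$.
\begin{enumerate}
\item[\rm(i)]
For $i\not\equiv j$, $E_{i,j}$ has order $-1$ and symbol $\sum_{p\geq0,\ j-pn>i}\zeta_p\,\xi_{i,j-pn}$.
\item[\rm(ii)]
$E_{i,i+mn}-E_{i-1,i-1+mn}$ has order $-1$ and symbol $\sum_{p=0}^{m-1}\zeta_p\,\eta_{i,m-p}$.
\item[\rm(iii)]
$E_{i,i+mn}$ has order $0$ and symbol $\zeta_m$, and $\alpha\,d\zeta_m/du=\sum_{p=0}^{m-1}\zeta_p\,\sigma_{m-p}$.
\item[\rm(iv)]
$D_i$ has order $0$ and symbol $\zeta$, and $\alpha\,d\zeta/du=(\sigma_0-cu^{-1})\zeta$.
The difference $D_i-D_{i-1}$ has order $-1$ and symbol $\zeta\,\eta_{i,0}$.
\end{enumerate}
\end{lem}

\begin{proof}
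We prove (i)--(iii) by induction on $j-i$.
The case $j=i+1$ is Lemma~\ref{lem:classical}.
In the step (\ref{eq:a}), we use $[\xi_{i,j'},\sE_{j,j+1}]=\xi_{i,j'+1}$ for $j'\equiv j$.

In the step (\ref{eq:b}), with $j+1=i+mn$, the product $E_{i-1}E_{i,j}$ has order $-2$.
So the right-hand side has order $-1$ and the symbol stated in (ii).
By (\ref{eq:eta}), its sum over $1\leq i\leq n$ has the symbol $-\sum_{p<m}\zeta_p\sigma_{m-p}$.
The coefficient of $u^{-1}$ in this sum lies in $Y^{\leq0}=\gr_0Y$, so it equals $-t^{m-1}dt=0$.
Hence (\ref{eq:b}) is solvable, and (ii) and (iii) follow.

In the step (\ref{eq:c}), with $j=i+mn$, we use (ii) and $[\eta_{i+1,m'},\sE_{i,i+1}]=-2\xi_{i,i+1+m'n}$.
The commutator contributes $2\sum_{p<m}\zeta_p\xi_{i,j+1-pn}$ and the product contributes $2\zeta_m\xi_{i,i+1}$.
This gives (i).

For (iv), note that $H_{i-1}-1$ has order $-1$ and symbol $\eta_{i,0}$.
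So $\Pi-1$ has order $-1$ and symbol $cu^{-1}-\sigma_0$.
Now use $D_0(u-\alpha)-D_0(u)=(\Pi-1)D_0$, coefficient by coefficient, and $D_i-D_{i-1}=(H_{i-1}-1)D_{i-1}$.
\end{proof}

Put $G=(F-1)+(D-1)+(E-1)$ and $\cG=\Phi_l(G)$.
For a matrix $A$, $1\leq i\leq n$ and $j\in\bbZ$, put
\[
	\tilde A_{i,j}=\begin{cases}A_{i,j}-A_{i-1,j-1}&\text{if $i\neq1$ and $j\equiv i$,}\\ A_{i,j}&\text{otherwise.}\end{cases}
\]
Fix a total order on the triples $(i,j,r)$, $r\geq1$, in which those of positive degree (that is, with $j>n$) come last.
An ordered monomial in the $\tilde A_{i,j}^{(r)}$ is called \emph{$m$-admissible} if its factors of positive degree have total degree at most $m$.

\begin{prop}\label{prop:span}
\begin{enumerate}
\item[\rm(i)] The ordered monomials in the $\tilde G^{(r)}_{i,j}$ span $Y$ over $\bbC[c]$.
\item[\rm(ii)] The $m$-admissible monomials in the $\tilde T^{(r)}_{i,j}$ span $M_m(Y)$ over $\bbC[c]$.
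\end{enumerate}
\end{prop}

\begin{proof}
Say that an element of $Y^{\leq r}$ has bidegree at most $(r,s)$ if its class in $\gr_rY$ lies in $Z\cdot(\bbC+\ft)^s$.
We order bidegrees lexicographically; this is a well-ordering.
We obtain a multiplicative filtration whose associated graded algebra $S$ is commutative.
By Lemma~\ref{lem:classical}, $S$ is generated by the classes of $t^{m'-1}v^rdt$, of bidegree $(r,0)$, and of $X\otimes t^{m'}v^r$, of bidegree $(r,1)$.
Let $S_r$ be the subalgebra generated by $c$ and by the classes of $t^{m'-1}v^{s}dt$ and $X\otimes t^{m'}v^{s-1}$ with $1\leq s\leq r$.

Lemma~\ref{lem:symbol} and its image under $\omega$ show the following.
\begin{itemize}
\item For $i\not\equiv j$, $G^{(r)}_{i,j}$ has bidegree at most $(r-1,1)$.
For $i\equiv j$, it has bidegree at most $(r,0)$, and $G^{(r)}_{i,j}-G^{(r)}_{i-1,j-1}$ has bidegree at most $(r-1,1)$.
\item The classes of these elements in these bidegrees lie in $S_r$.
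\item The classes of the $\tilde G^{(r)}_{i,j}$ generate $S_r$ over $S_{r-1}$.
\end{itemize}
For the last point, note that modulo $S_{r-1}$ these classes are the classes of $\sE_{i,j}v^{r-1}$, of $(\sE_{i,j}-\sE_{i-1,j-1})v^{r-1}$, and of $\pm(r\alpha)^{-1}t^{m'-1}v^rdt$.
Hence $c$ and the classes of all $\tilde G^{(r)}_{i,j}$ generate $S$.
This proves (i), by induction on the bidegree.

For (ii), observe that $T_{i,j}-\delta_{ij}-G_{i,j}$ is a convergent sum of products of two or three entries of $G$, taken along paths from $i$ to $j$.
Call a step of a path \emph{real} if its ends are not congruent.
If $i\not\equiv j$, every path has a real step, so the coefficient of $u^{-r}$ in its product has bidegree at most $(r-1,1)$.
If $i\equiv j$, this bidegree is at most $(r,0)$, and it is at most $(r-2,2)$ when there is a real step.
For a path with no real step, subtract the product along the path translated by $-1$.
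The difference telescopes into products containing a factor $G_{a,b}-G_{a-1,b-1}$, and these have bidegree at most $(r-1,1)$.
Thus $\tilde T^{(r)}_{i,j}-\tilde G^{(r)}_{i,j}$ is a convergent sum of elements which satisfy the same bound on the bidegree as $\tilde G^{(r)}_{i,j}$, and whose classes in that bidegree lie in $S_{r-1}$.

Give $M_m(Y)$ the quotient filtration.
Its associated graded module $\bar S$ is a quotient ring of $S$.
A convergent sum acts on each vector of $M_m(Y)$ through finitely many terms.
Therefore $\tilde T_{i,j}^{(r)}$ acts on $\bar S$ as multiplication by a homogeneous element, which differs from the class of $\tilde G^{(r)}_{i,j}$ by an element of the image of $S_{r-1}$.
By induction on $r$, these elements and $c$ generate $\bar S$.
So the ordered monomials in the $\tilde T^{(r)}_{i,j}$ span $M_m(Y)$ over $\bbC[c]$.
Those which are not $m$-admissible vanish in $M_m(Y)$.
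\end{proof}

\section{Surjectivity and the kernel}\label{sec:kernel}

\begin{lem}\label{lem:independent}
Fix $l\geq1$.
\begin{enumerate}
\item[\rm(i)] The $m$-admissible monomials in the $\tilde\cT^{(r)}_{i,j}$ with $r\leq l$ are linearly independent in $M_m(U_l)$.
\item[\rm(ii)] The ordered monomials in the $\tilde\cG^{(r)}_{i,j}$ with $r\geq1$ are linearly independent in $(U_l)_\comp$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the PBW filtration of $U_l$.
Its associated graded algebra is the polynomial ring in the variables $L^{[s]}_{i,j}=L^{[s]}_{i+n,j+n}$.
The elements $\cT^{(r)}_{i,j}$ and $\cG^{(r)}_{i,j}$ are convergent sums of products of at most $r$ generators, and their symbols are given by the same formulas in these commuting variables.

(i) By the PBW theorem, $\gr M_m(U_l)$ is the quotient of this ring by the monomials whose variables of positive degree have total degree greater than $m$.
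Grade it by the number of off-diagonal variables, and put $\lambda^{[s]}_i=L^{[s]}_{i,i}$.
The lowest component of the symbol of $u^l\cT_{i,i}(u)$ is $\prod_s(u+\lambda_i^{[s]})$, whose coefficients are algebraically independent.
For $i\neq j$, the lowest component of the symbol of $u^l\cT_{i,j}(u)$ is
\[
	\sum_{s=1}^l\ \prod_{s'<s}(u+\lambda_i^{[s']})\prod_{s'>s}(u+\lambda_j^{[s']})\cdot L^{[s]}_{i,j}.
\]
The $l$ polynomials in $u$ occurring here are linearly independent over $\bbC(\lambda)$, since for $\lambda_j=\lambda_i$ they are multiples of the Lagrange interpolation polynomials.
So, over $\bbC(\lambda)$, the lowest components of the off-diagonal $\tilde\cT^{(r)}_{i,j}$ are obtained from the off-diagonal variables by an invertible linear change which preserves degrees.
The $m$-admissible monomials in the lowest components are therefore linearly independent, and (i) follows.

(ii) The symbols are polynomial functions of $(L^{[1]},\ldots,L^{[l]})\in\gl_n[t^{\pm1}]^l$, since only finitely many of their monomials are nonzero on a given finite-dimensional subspace.
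It suffices to show that any finite set of symbols of the $\cG^{(r)}_{i,j}$, $1\leq i\leq n$, is algebraically independent.
Choose $K\geq1$ with $Kn>2|j-i|$ for all indices in the set.
Consider the point $L^{[1]}=t^KI_n$, $L^{[s]}=0$ $(s>1)$.
There $\cF=\cD=1$ and $\cE=1+t^Ku^{-1}$.
A variation $\dot L$ of $L^{[1]}$ gives
\[
	u^{-1}\dot L\,\cE^{-1}=\dot\cF+\dot\cD+\dot\cE\,\cE^{-1}.
\]
For $j-i\leq Kn$ we have $(\dot\cE\cE^{-1})_{i,j}=\dot\cE_{i,j}$.
Hence $\dot\cG^{(r)}_{i,j}=(-1)^{r-1}\dot L_{i,j-(r-1)Kn}$.
These are distinct coordinates of $\dot L$, so the differentials are linearly independent.
\end{proof}

\begin{cor}\label{cor:faithful}
Assume $\alpha\neq0$.
The map $M_m(Y)\to\prod_{l\geq1}M_m(U_l)$ induced by the $\Phi_l$ is injective for every $m$.
Consequently $\bigcap_l\ker\Phi_l=0$ in $Y_\comp$, and {\rm(\ref{eq:cov})} and {\rm(\ref{eq:Lax})} hold with $T$ in place of $\cT$.
\end{cor}

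\begin{proof}
Write an element of the kernel as a finite sum of $m$-admissible monomials with coefficients in $\bbC[c]$, using Proposition~\ref{prop:span}.
By (\ref{eq:PhiT}) and Lemma~\ref{lem:independent}~(i), each coefficient vanishes at $c=l\alpha$ for all large $l$.
So each coefficient is zero.
\end{proof}

\begin{prop}\label{prop:ideal}
Assume $\alpha\neq0$.
The closed two-sided ideal $I$ of $Y_\comp$ generated by $c-l\alpha$ and $T_{1,1}^{(l+1)}$ contains $T_{i,j}^{(r)}$ for all $i,j$ and all $r>l$.
\end{prop}

\begin{proof}
We compute in $Y_\comp/I$.
There (\ref{eq:Tperiod}) becomes
\begin{equation}\label{eq:Tperiod2}
	u^lT_{i+n,j+n}(u)=(u-\alpha)^lT_{i,j}(u-\alpha).
\end{equation}
In particular $T^{(l+1)}_{i+n,j+n}=T^{(l+1)}_{i,j}$.
For $i,j\not\equiv1$, (\ref{eq:cov}) gives
\[
	[T_{1,1},T^{(1)}_{1,j}]=T_{1,j},\qquad[T^{(1)}_{i,1},T_{1,1}]=T_{i,1},\qquad[T^{(1)}_{i,1},T_{1,j}]=T_{i,j}\quad(i\not\equiv j).
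\]
Hence $T^{(l+1)}_{i,j}=0$ whenever $i\not\equiv j$.

Let $r>l$.
Suppose that $T^{(s)}=0$ for $l<s<r$ and that $T^{(r)}_{i,j}=0$ for $i\not\equiv j$.
It is enough to deduce that $T^{(r)}=0$ and that $T^{(r+1)}_{i,j}=0$ for $i\not\equiv j$.
By (\ref{eq:cov}),
\begin{equation}\label{eq:diff}
	[T_{i,j-1},e_{i-1}]=T_{i,j}-T_{i-1,j-1}\qquad(i\equiv j).
\end{equation}
So $z_p=T^{(r)}_{i,i+pn}$ does not depend on $i$.
By (\ref{eq:cov}) again, $z_p$ commutes with $T^{(1)}_{a,b}$ for $a\not\equiv b$.
Take $a=i$ in (\ref{eq:Lax}) and look at the coefficient of $u^{-r}$ in the $(i,j)$-entry, where $j\not\equiv i$.
This gives
\begin{equation}\label{eq:next}
	T^{(r+1)}_{i,j}=-\big(P^-T^{(r)}+T^{(r)}P^+\big)_{i,j}=\sum_{p\in\bbZ}z_p\,T^{(1)}_{i,j-pn}.
\end{equation}
Now put $j=i+mn-1$, take the commutator with $e_{i-1}$, and sum over $1\leq i\leq n$.
By (\ref{eq:diff}) and $T^{(1)}_{i+n,j+n}=T^{(1)}_{i,j}-l\alpha\delta_{ij}$, we obtain
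\[
	T^{(r+1)}_{n,n+mn}-T^{(r+1)}_{0,mn}=-l\alpha z_m.
\]
On the other hand, the coefficient of $u^{l-r-1}$ in (\ref{eq:Tperiod2}) shows that the left-hand side equals $(r-l)\alpha z_m$.
Thus $r\alpha z_m=0$.
Hence $T^{(r)}=0$, and (\ref{eq:next}) completes the induction.
\end{proof}

\begin{thm}\label{thm:main}
If $\alpha\neq0$, then $\Phi_l\colon Y_\comp\to\UW$ is surjective with kernel $I$, and the kernel of its restriction to $Y$ is $(c-l\alpha)Y$.
If $\alpha=0$, then $\Phi_l$ is not surjective.
\end{thm}

\begin{proof}
Assume $\alpha\neq0$.
By (\ref{eq:PhiT}) we have $I\subset\ker\Phi_l$.
Let $Q_m$ be the quotient of $\UW$ by the closed left ideal generated by the elements of degree greater than $m$.
Then $\UW$ is the degree-wise limit of the $Q_m$, and we have maps
\[
	M_m(Y)\longrightarrow Q_m\longrightarrow M_m(U_l).
\]
The first map is surjective by (\ref{eq:PhiT}) and Lemma~\ref{lem:TW}.
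Let $I_m$ be the image of $I$ in $M_m(Y)$.
By Propositions~\ref{prop:span}~(ii) and \ref{prop:ideal}, $M_m(Y)/I_m$ is spanned over $\bbC$ by the $m$-admissible monomials in the $\tilde T^{(r)}_{i,j}$ with $r\leq l$.
Their images in $M_m(U_l)$ are linearly independent by Lemma~\ref{lem:independent}~(i).
So the sequence
\[
	0\to I_m\to M_m(Y)\to Q_m\to0
\]
is exact.
The maps $I_{m+1}\to I_m$ are surjective, so it remains exact in the degree-wise limit.
As $I$ is closed, this proves the first assertion.
The assertion on the restriction to $Y$ follows from Proposition~\ref{prop:span}~(i) and Lemma~\ref{lem:independent}~(ii).

Assume $\alpha=0$.
Then $\hat{\gl}_n^\alpha$ is the sum of $\hat{\fsl}_n$ at level $0$ and a Heisenberg algebra.
Let $V$ be a Fock module of the latter, with $\hat{\fsl}_n$ acting by zero.
On $V^{\otimes l}$ the elements $\Phi_l(e_i)$ and $\Phi_l(f_i)$ act by zero.
All the generators of $Y$ lie in the ideal generated by the $e_i$ and $f_i$, so $Y_\comp$ acts by scalars.
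But $\sum_aW^{(1)}_{a,a}(-1)$ does not act by a scalar.
\end{proof}

\section{Coproduct and parabolic induction}\label{sec:coproduct}

Let $l=l_1+l_2$ with $l_1,l_2\geq1$.
Following \cite[Section~10]{KU}, let $\tilde\Delta_{l_1,l_2}$ be the restriction to $\UW$ of the automorphism of $(U_l)_\comp$ which subtracts $l_2\alpha$ from each $\sE^{[s]}_{a,a}(0)$ with $s\leq l_1$.
It is injective, and it sends $\cT_{i,j}(u)$ to $\sum_b\cT_{i,b}(u)\otimes\cT_{b,j}(u)$, where the two factors are the Miura matrices for $l_1$ and $l_2$.
Write $\square(X)=X\otimes1+1\otimes X$.
For $a<b$, let $\beta_{a,b}=\alpha_a+\cdots+\alpha_{b-1}$ be the sum of the corresponding simple roots of $\hat{\fsl}_n$.

\begin{thm}\label{thm:coproduct}
For every $n\geq2$ and $\alpha\in\bbC$, there is a coassociative homomorphism $\Delta\colon Y_\comp\to(Y\otimes Y)_\comp$ determined by
\begin{gather*}
	\Delta(e_i)=\square(e_i),\qquad\Delta(f_i)=\square(f_i),\\
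	\Delta(\tilde h_i)=\square(\tilde h_i)+\sum_{a=1}^n\ \sum_{b>a,\ b\not\equiv a}(\alpha_i,\beta_{a,b})\,\sE_{a,b}\otimes\sE_{b,a}.
\end{gather*}
It satisfies
\begin{equation}\label{eq:compatible}
	\tilde\Delta_{l_1,l_2}\circ\Phi_l=(\Phi_{l_1}\otimes\Phi_{l_2})\circ\Delta.
\end{equation}
For $n\geq3$, the maps $\Delta$ and $\Phi_l$ are those of \cite{KU}.
\end{thm}

\begin{proof}
With these formulas for $\Delta$, the equality (\ref{eq:compatible}) holds on the generators $e_i,f_i,\tilde h_i$.
This is clear for $e_i$ and $f_i$.
For $\tilde h_i$ it follows from $\Phi_l(\tilde h_i)=J_i-J_{i+1}$, from (\ref{eq:cross}) below, and from
\[
	(\alpha_i,\beta_{a,b})=\delta(a\equiv i)-\delta(b\equiv i)-\delta(a\equiv i+1)+\delta(b\equiv i+1).
\]
It remains to see that $\Delta$ respects the relations among these generators.

Assume $\alpha\neq0$.
The algebra $(Y\otimes Y)_\comp$ is the degree-wise limit of $M_m(Y)\otimes M_m(Y)$.
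By Corollary~\ref{cor:faithful}, the maps $\Phi_{l_1}\otimes\Phi_{l_2}$ have no common kernel on it.
By (\ref{eq:compatible}), the image under $\Delta$ of any relation lies in that common kernel.
So $\Delta$ is well defined.

For $n\geq3$ and any $\alpha$, our formulas are those of the coproduct of \cite{Gu,GNW}, in the convention of \cite[Theorem~7.1]{KU}.
This covers $\alpha=0$ for $n\geq3$.
For $n=2$ and $\alpha=0$, use the isomorphism with the algebra for $\alpha=-2$ from Remark~\ref{rem:presentation}~(ii).
It preserves $e_i$ and $f_i$ and changes $\tilde h_i$ by a multiple of $h_{i,0}$, so it preserves the formulas for $\Delta$.
Coassociativity is immediate on the generators.

Finally, let $n\geq3$.
For $l=1$ we have $J_i=-\frac12L_{i,i}^2-\sum_{b<i}L_{i,b}L_{b,i}$.
Inserting this in
\[
	\Phi_1(H_{i,1})=J_i-J_{i+1}+\tfrac i2\Phi_1(h_{i,0})-\tfrac12\Phi_1(h_{i,0})^2\qquad(0\leq i<n)
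\]
gives the formulas for the evaluation map in \cite[Section~8]{KU}.
Hence the two maps $\Phi_1$ agree.
The maps of \cite{KU} also satisfy (\ref{eq:compatible}), and $\tilde\Delta_{l-1,1}$ is injective.
So the two maps $\Phi_l$ agree for all $l$, by induction.
\end{proof}

\appendix
\section{Proof of (\ref{eq:Lax})}\label{sec:app}

Fix $a$ and put $\pi=\sE_{a,a}=\operatorname{diag}(\pi_i)$.
We use only (\ref{eq:LL}) and $L_{i+n,j+n}=L_{i,j}-\alpha\delta_{ij}$, so the argument applies to any product of consecutive factors of $\cT$.

\medskip\noindent$\bullet$ One factor.
Multiplying by $u$, we may replace $\cT$ by $u+L$.
Here $J_a=-\frac12L_{a,a}^2-\sum_{b<a}L_{a,b}L_{b,a}$ and $P^\pm=L^\pm\pi-\pi L^\pm$, where $L^\pm$ are the strictly triangular parts of $L$.
The diagonal entries of both sides of (\ref{eq:Lax}) are zero.
Let $i\neq j$, and put
\[
	\epsilon_b=\delta(b\leq i)-\delta(b\leq j)=\delta(b>j)-\delta(b>i),\qquad\Lambda=\delta(i\equiv j)L_{a,a+j-i}.
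\]
Then $\sum_{b\equiv a}\epsilon_b=\nu_i-\nu_j$.
By (\ref{eq:LL}),
\begin{align*}
	[J_a,\cT_{i,j}]&=\tfrac12(\pi_j-\pi_i)(L_{a,a}\cT_{i,j}+\cT_{i,j}L_{a,a})+(\cT L^+\pi-\pi L^-\cT)_{i,j}\\
	&\qquad+\sum_{b\equiv a}\epsilon_b\,\cT_{b,j}\cT_{i,b}+\frac{j-i}{n}\Lambda.
\end{align*}
The last term comes from the scalar term in (\ref{eq:LL}).
For $b\equiv a$ we have $[\cT_{i,b},\cT_{b,j}]=\cT_{i,j}-\Lambda$, and $\nu_j-\nu_i=(j-i)/n$ if $i\equiv j$.
So $\Lambda$ cancels when we reorder, and the second line equals
\begin{multline*}
	\sum_{b\equiv a}\epsilon_b\,\cT_{i,b}\cT_{b,j}-(\nu_i-\nu_j)\cT_{i,j}\\
	=(L^-\pi\cT-\cT\pi L^+)_{i,j}+\pi_i\cT_{i,i}\cT_{i,j}-\pi_j\cT_{i,j}\cT_{j,j}-(\nu_i-\nu_j)\cT_{i,j}.
\end{multline*}
For $b\equiv a$ we have $\cT_{b,b}=u-\alpha\nu_b+L_{a,a}$.
The terms containing $L_{a,a}$ add up to
\[
	\tfrac12(\pi_i+\pi_j)[L_{a,a},\cT_{i,j}]=\tfrac12(\pi_i-\pi_j)\cT_{i,j}.
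\]
Altogether $[J_a,\cT_{i,j}]=(\gamma_i-\gamma_j)\cT_{i,j}+(P^-\cT+\cT P^+)_{i,j}$, as required.

\medskip\noindent$\bullet$ Products.
Write $\cT=\cT'\cT''$, where $\cT'$ consists of the first $l_1$ factors, and suppose that (\ref{eq:Lax}) holds for $\cT'$ and $\cT''$.
We have $P^\pm=P'^\pm+P''^\pm$, and the definition of $J_a$ gives
\begin{equation}\label{eq:cross}
	J_a=J'_a+J''_a+K_a,\qquad K_a=\sum_{b=1}^n\sum_{b'>b}(\pi_b-\pi_{b'})\,\cT'^{(1)}_{b,b'}\,\cT''^{(1)}_{b',b}.
\end{equation}
By assumption,
\[
	\ad(J'_a+J''_a)\,\cT=\Gamma\cT-\cT\Gamma+P'^-\cT+\cT'(P'^++P''^-)\cT''+\cT P''^+.
\]
Only pairs with $b\not\equiv b'$ occur in $K_a$, so (\ref{eq:cov}) applies and gives
\[
	\ad(K_a)\,\cT=(P''^-\cT'-\cT'P''^-)\cT''-\cT'(P'^+\cT''-\cT''P'^+).
\]
All these multiple sums converge, since in one of the two commuting groups of tensor factors the terms have right factors whose degrees tend to $+\infty$.
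Adding the two formulas gives (\ref{eq:Lax}) for $\cT$.
\qed

\end{document}
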